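\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Explicit breathers of arbitrary order of the nonlinear Schr\"odinger
equation, and the constraint of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n$ we give a one-line formula, in which $x$ and $t$ are separated,
for a breather of the focusing nonlinear Schr\"odinger equation with $2n+1$
parameters. The case $n=1$ is the three-parameter breather made explicit by
Conte. We then solve completely, in the focusing r\'egime, the constraint of
singularity degree two which he proposed. It adds to the solutions of the
linear constraint only two waves of uniform modulus. In the defocusing
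r\'egime it does generate further bounded solutions.
\end{abstract}

\noindent\textit{Keywords}: nonlinear Schr\"odinger equation, breather,
modulational instability, exact solutions, differential constraints.

\tableofcontents

\section{Introduction}

Wave packets in an optical fiber or on deep water are governed by the focusing
nonlinear Schr\"odinger equation (NLS), normalized here as
\begin{equation}
iA_t+A_{xx}+2|A|^2A=0,\qquad A=R+iI .
\label{NLS}
\end{equation}
Its plane wave is modulationally unstable. Experiments on the repeated growth
and decay of the modulation \cite{Van} are compared with exact solutions,
which must therefore be available in a manageable form.

The solutions most used for this purpose come from one assumption, due to
Akhmediev and Korneev \cite{AK}: at each time the values of $A$ lie on a
straight line,
\begin{equation}
g_1(t)R+g_2(t)I+g_0(t)=0.
\label{C1}
\end{equation}
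Akhmediev, Eleonskii and Kulagin \cite{AEK} derived from it a breather with
three parameters. Conte \cite{Conte} wrote this breather in one line, with $x$
and $t$ separated, explained the doubling of its time period, and classified
the solutions of (\ref{C1}). To go further he proposed the constraint of
singularity degree two,
\begin{equation}
g_7R_x+g_6I_x+g_5R^2+g_4RI+g_3I^2+g_2I+g_1R+g_0=0,\qquad g_j=g_j(t),
\label{C2}
\end{equation}
which he expected to yield more solutions. According to \cite{Conte}, the
subcase $g_6=g_7=0$ was tried in \cite{AEK} and gave nothing new. Later work
has dealt with objections to the derivation of the breather and their rebuttal
\cite{SS}, and with rational solutions of higher order \cite{Conte26}. We know
of no treatment of (\ref{C2}).

The breather is also a finite-gap solution \cite{IK}, whose spectral curve has
genus two and is even in the spectral parameter \cite{CPW}. For curves with
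such an involution the Riemann theta function reduces to theta functions of
lower dimension \cite{BBEIM}. Smirnov and coworkers obtained in this way
solutions with two and three phases in elliptic functions \cite{Smirnov}.

In this article we extend both the formula and the classification of
\cite{Conte}. Theorem~\ref{T1} gives a breather with $2n+1$ parameters as an
algebraic function of $n$ functions of $x$ and $n$ functions of $t$, times a
phase. These solutions belong to the finite-gap class. What is new, to our
knowledge, is the formula, which contains no theta function.
Theorem~\ref{T2} lists all solutions of (\ref{NLS}) and (\ref{C2}), without
any genericity or boundary condition, and shows that (\ref{C2}) yields no new
breather. Section~\ref{Sdef} shows that the defocusing r\'egime behaves
differently.

\section{The breather of order $n$}

Let $n\ge1$, and let $\eta_1,\dots,\eta_{2n+1}$ be distinct numbers with
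positive real parts, forming a set invariant under complex conjugation. Put
\[
P(s)=\prod_i(s-\eta_i^2),\qquad
\prod_i(\lambda+\eta_i)=E(\lambda)+O(\lambda),
\]
with $E$ odd and $O$ even. Then $E^2-O^2=P(\lambda^2)$, and $O>0$ on the
positive axis. Consider $2n$ points $(\lambda_j,\mu_j)$ of the curve
$\mu^2=P(\lambda^2)$. The first $n$ depend only on $x$, and the others only on
$t$:
\begin{equation}
\frac{d\lambda_j^2}{dx}=\frac{2\mu_j}{\prod_{k\le n,\,k\ne j}(\lambda_j^2-\lambda_k^2)}
\ \ (j\le n),\qquad
\frac{d\lambda_j}{dt}=\frac{2i\mu_j}{\prod_{k>n,\,k\ne j}(\lambda_j^2-\lambda_k^2)}
\ \ (j>n).
\label{Dub}
\end{equation}
The initial values $\lambda_j(0)$ are distinct and positive, with
$P(\lambda_j^2)>0$ for $j\le n$ and $P(\lambda_j^2)<0$ for $j>n$. Such values
exist since $P(0)<0$. Thus $\mu_j$ is real for $j\le n$ and imaginary for
$j>n$, and all $\lambda_j$ stay real. Define
\[
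\gamma_j=\frac{\mu_j-E(\lambda_j)}{O(\lambda_j)},\qquad
\Gamma_{jk}=\frac{1+\bar\gamma_j\gamma_k}{\lambda_j+\lambda_k},\qquad
\frac{d\varphi}{dt}=2\sum_i\eta_i^2-4\sum_{j>n}\lambda_j^2 .
\]

\begin{theorem}\label{T1}
The function
\begin{equation}
A=e^{i\varphi(t)}\Big[\sum_{i=1}^{2n+1}\eta_i
+2\sum_{j,k=1}^{2n}(\Gamma^{-1})_{jk}\,\bar\gamma_k\Big]
\label{Main}
\end{equation}
solves (\ref{NLS}) near the origin, and extends to a bounded real-analytic
solution on $\mathbb R^2$.
\end{theorem}

The bracket is the usual Darboux formula, but its eigenvalues move. The idea
behind the proof is that a B\"acklund transformation acts as a translation on
the Jacobian \cite{KV}.

\begin{proof}
Let $M_0=\left(\begin{smallmatrix}E&O\\-O&-E\end{smallmatrix}\right)$, so that
$M_0^2=P(\lambda^2)$. Put $\psi_j=(1,\gamma_j)^T$ and
$\psi_j^\perp=(-\bar\gamma_j,1)^T$. Call \emph{nodes} the $4n$ triples
$(\Lambda,\mu,\psi)$ equal to $(\lambda_j,\mu_j,\psi_j)$ or
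$(-\lambda_j,\bar\mu_j,\psi_j^\perp)$. At each node
$M_0(\Lambda)\psi=\mu\psi$. The matrix $\Gamma$ is the Gram matrix of the
functions $e^{-\lambda_jy}\psi_j$ on $y>0$, so it is invertible. The monic
matrix polynomial
\[
D(\lambda)=\prod_j(\lambda+\lambda_j)
\Big[1-\sum_{j,k}\frac{\psi_j(\Gamma^{-1})_{jk}\psi_k^\dagger}{\lambda+\lambda_k}\Big]
\]
satisfies $D(\Lambda)\psi=0$ at every node. Hence
$\det D=\prod(\lambda^2-\lambda_j^2)$, and $WD^{-1}$ is a polynomial whenever
$W$ is a polynomial with $W(\Lambda)\psi=0$ at every node. In particular $D$
is the only monic polynomial of degree $2n$ with this property, and
\[
M=DM_0D^{-1}=\lambda^{2n+1}\sigma_3+\lambda^{2n}M_1+\lambda^{2n-1}M_2+\cdots
\]
is a polynomial. By uniqueness $D$, like $M_0$, is invariant under
$W(\lambda)\mapsto\sigma_2\overline{W(-\bar\lambda)}\sigma_2$, and so is $M$.
Together with $M^2=P(\lambda^2)$ this gives
\[
M_1=\begin{pmatrix}0&B\\-\bar B&0\end{pmatrix},\qquad
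2(M_2)_{11}=|B|^2-\sum\eta_i^2,
\]
where $B$ is the bracket in (\ref{Main}).

Associate with $\partial=\partial_x$ the function
$r=1/\prod_{j\le n}(\lambda^2-\lambda_j^2)$, and with $\partial=\partial_t$
the function $r=2i\lambda/\prod_{j>n}(\lambda^2-\lambda_j^2)$. Then
(\ref{Dub}) says that $\partial\Lambda=2\mu\Res_\Lambda r$ at every node. Let
$h(\lambda)$ be a polynomial equal to $\mu$ at the $2n$ nodes moved by
$\partial$, and put
\[
W=\partial D+rD(M_0+h).
\]
At a moving node the range of $M_0+\mu$ is spanned by $\psi$, so $W$ has no
pole. At a fixed node $W\psi=0$. At a moving node, with the eigenvector $\psi$
regarded as a function of $\lambda$,
\[
W\psi=(\partial D)\psi+2\mu(\Res_\Lambda r)\,\partial_\lambda(D\psi),
\]
which is the total derivative of $D(\Lambda)\psi(\Lambda)=0$. Therefore
$WD^{-1}=(\partial D)D^{-1}+r(M+h)$ is a polynomial. Since $(\partial D)D^{-1}$
vanishes at infinity, $\partial M=[(rM)_+,M]$, where $+$ denotes the
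polynomial part. With $S=\sum_{j>n}\lambda_j^2$, this reads
\begin{equation}
M_x=[\lambda\sigma_3+M_1,M],\qquad
M_t=2i[(\lambda^2+S)\sigma_3+\lambda M_1+M_2,M].
\label{Lax}
\end{equation}
The first equation gives $2(M_2)_{12}=B_x$ and
$2(M_3)_{12}=B_{xx}/2+2(M_2)_{11}B$. The second gives
$B_t=4i((M_3)_{12}+SB)$. Thus
\[
B_t=i\Big(B_{xx}+2|B|^2B+\big(4S-2\sum\eta_i^2\big)B\Big),
\]
and $A=e^{i\varphi}B$ solves (\ref{NLS}).

Conjugating $M$ by $e^{i\varphi\sigma_3/2}$ replaces $S$ in (\ref{Lax}) by the
constant $\sum\eta_i^2/2$. The equations are then the standard commuting
polynomial flows on the coefficients of $M$. For imaginary $\lambda$ the
matrix $M$ is skew-Hermitian with square $P(\lambda^2)$, so these coefficients
remain in a compact set. The flows are therefore complete and $A$ is bounded.
\end{proof}

\textit{Remarks}.
\begin{enumerate}
\item The $2n+1$ real parameters fix the branch points $\pm\eta_i$ of a
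spectral curve of genus $2n$. For $n=1$, a solution with an even sextic obeys
(\ref{C1}) \cite[\S3]{CPW}. It is the breather of \cite{AEK,Conte} with
$z_i=\eta_i^2$, and both types (one or three real $z_i$) are covered. The
distance $\delta$ from the origin to the line (\ref{C1}) obeys
$\delta'^2=-16P(\delta^2)$, whereas $\lambda_2'^2=-4P(\lambda_2^2)$. This
factor two in the time scale is the period doubling.

\item For every $n$, a three-parameter subfamily is elliptic in $x$. Consider
the Lam\'e equation $\psi''=(s+L)\psi$ with
$L=n(n+1)\wp(x+\omega')+L_0$ on a rectangular lattice. Two of its solutions
have the product $H(x,s)=\prod_{j\le n}(s-s_j(x))$, a polynomial in $s$ and
$\wp$, and
\[
H_x^2/4-HH_{xx}/2+(s+L)H^2=P(s),
\]
where the $2n+1$ roots of $P$ are the band edges, which are real and simple
\cite{Lame}. Choose $L_0$ so that they are positive. Then $\lambda_j^2=s_j$
and $\mu_j=-H_x(x,s_j)/2$ solve the first system (\ref{Dub}), which is
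Dubrovin's system \cite{Dubrovin}. The linear conditions defining $D$ are
invariant under permutations and sign changes of $\lambda_1,\dots,\lambda_n$.
Hence (\ref{Main}) is rational in $\wp(x+\omega')$ and $\wp'(x+\omega')$. The
parameters are $L_0$ and the two invariants of $\wp$.
\end{enumerate}

\section{The constraint of degree two}

\begin{theorem}\label{T2}
Let $A$ be a real-analytic solution of (\ref{NLS}) on an open rectangle.
Suppose that for each $t$ it obeys (\ref{C2}) with real coefficients, not all
zero. Then either $A$ obeys a nontrivial constraint (\ref{C1}) for each $t$,
or, up to translations, a constant phase and $(t,A)\to(-t,\bar A)$, it is one
of
\begin{equation}
A=\rho\, e^{i(kx+(2\rho^2-k^2)t)},\qquad
A=\rho\, t^{-1/2}e^{i(x^2/(4t)+2\rho^2\log t)} ,
\label{Unif}
\end{equation}
with $\rho,k$ real constants. Conversely, all these solutions obey (\ref{C2}).
\end{theorem}

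The converse is clear. For the direct statement, assume that $1,R,I$ are
linearly independent for some $t$. We shall prove that $|A|$ does not depend
on $x$. This is enough: with $A=r(t)e^{i\vartheta}$, (\ref{NLS}) becomes
$\vartheta_{xx}=-r'/r$ and $\vartheta_t+\vartheta_x^2=2r^2$. So $\vartheta$ is
quadratic in $x$, with a leading coefficient obeying
$\vartheta_2'=-4\vartheta_2^2$, and (\ref{Unif}) follows.

\subsection{Laurent series}

Put $u=A$, $v=-\bar A$, $w=uv$ and $\tau=it$. Then
\begin{equation}
u_\tau=u_{xx}-2wu,\qquad v_\tau=-v_{xx}+2wv,
\label{AKNS}
\end{equation}
and (\ref{C2}) reads
\[
\Phi\equiv a_+u_x+a_-v_x+b_+u^2+b_0uv+b_-v^2+c_+u+c_-v+c_0=0,
\]
with $a_-=-\bar a_+$, $b_-=\bar b_+$, $c_-=-\bar c_+$ and $b_0,c_0$ real. We
restrict $t$ to an interval on which the Gram matrix of the eight functions in
(\ref{C2}) has constant rank, so that the coefficients can be chosen analytic.
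Shrinking it again, we may assume that each coefficient vanishes everywhere or
nowhere, and that
\begin{equation}
1,u,v\ \hbox{ are linearly independent functions of $x$ for every $t$.}
\label{Indep}
\end{equation}

We use the following theorem of Domrin \cite{Domrin}: \emph{a holomorphic
solution of (\ref{AKNS}) in a bidisc $\{|x-x_0|<\epsilon,\ |t-t_0|<\epsilon'\}$
extends meromorphically to $\mathbb C\times\{|t-t_0|<\epsilon'\}$.} For real
$t$ the extension satisfies $v(x)=-\overline{u(\bar x)}$.

Let $\chi=x-\xi(\tau)=0$ be a polar curve, on which $u,v$ have poles of orders
$j,j'$, say with $j\ge1$. By (\ref{AKNS}), the coefficient of $\chi^{-2}$ in
$2w$ equals both $j(j+1)$ and $j'(j'+1)$, and $j+j'=2$. So $j=j'=1$, and the
residues are $\alpha$ and $1/\alpha$. Write
\[
u=\alpha(X+Y),\qquad v=\alpha^{-1}(X-Y),\qquad \Omega=\alpha_\tau/\alpha .
\]
Then $w=X^2-Y^2$ and
\begin{equation}
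X_\tau=Y_{xx}-(2w+\Omega)Y,\qquad Y_\tau=X_{xx}-(2w+\Omega)X .
\label{XY}
\end{equation}
At order $\chi^{k-2}$ these equations express $(k+1)(k-2)Y_k$ and
$(k+2)(k-3)X_k$ through the earlier Laurent coefficients, as in \cite{WTC}.
One finds
\begin{equation}
\begin{gathered}
X=\chi^{-1}+X_1\chi+X_2\chi^2+X_3\chi^3+\cdots,\qquad
Y=\theta+y\chi^2+Y_3\chi^3+\cdots,\\
\theta=-\xi_\tau/2,\qquad X_1=\theta^2/3-\Omega/6,\qquad X_2=-\theta_\tau/4 .
\end{gathered}
\label{Laurent}
\end{equation}
The germs $\alpha,\theta,y,X_3$ determine the whole series. For real $t$, the
pole $\bar\xi$ has the residue $-1/\bar\alpha\ne\alpha$. In particular no pole
is real.

Call a real $t$ \emph{ordinary} if every pole lies on such a curve, with
$\alpha$ finite and nonzero, and if two residues which agree at $t$ agree as
germs. Only countably many $t$ are excluded. From now on $t$ is ordinary.

At a pole, define
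\begin{gather*}
p=a_+\alpha+a_-/\alpha,\quad q=a_+\alpha-a_-/\alpha,\quad
d=c_+\alpha+c_-/\alpha,\quad e=c_+\alpha-c_-/\alpha,\\
m=2(b_+\alpha^2-b_-\alpha^{-2}),\qquad \ell=b_+\alpha^2-b_0+b_-\alpha^{-2}.
\end{gather*}
The order $\chi^{-2}$ of $\Phi=0$ gives
\begin{equation}
p=b_+\alpha^2+b_0+b_-\alpha^{-2},
\label{Quartic}
\end{equation}
so that $\Phi=p(X_x+X^2)+qY_x+mXY+\ell Y^2+dX+eY+c_0$. The next three orders
give
\begin{equation}
m\theta+d=0,\qquad (p+\ell)\theta^2+e\theta+c_0=p\,\Omega/2,\qquad
p\,\theta_\tau=(2q+m)y .
\label{Orders}
\end{equation}
The function $K=Y-\theta$ is affine in $u,v$. It is not constant, by
(\ref{Indep}), and it has a zero of order $\nu\ge2$ at the pole.

\begin{lemma}\label{Lp}
$p\neq0$ at every pole.
\end{lemma}

\begin{proof}
If $p=0$, then (\ref{Orders}) gives $\Phi=qK_x+K(mX+\ell Y+\ell\theta+e)$. If
$a_+=0$, then $q=0$ and one of the two affine factors vanishes identically,
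against (\ref{Indep}). If $a_+\ne0$, then $p=0$ forces $|\alpha|=1$. Hence
$q=2a_+\alpha$ is real and nonzero, while $m$ is imaginary. But the leading
order of $\Phi$ requires $\nu q+m=0$.
\end{proof}

\subsection{Generic constraints $b_+\ne0$}

We show that this case is impossible. The passage from finitely many Laurent
series to periodicity follows Eremenko \cite{Eremenko}, and the rescaling in
the next lemma is Zalcman's \cite{Zalcman}.

\begin{lemma}\label{Lb}
For each $\epsilon>0$, $u$ and $v$ are bounded on the set of points at
distance at least $\epsilon$ from the poles.
\end{lemma}

\begin{proof}
Otherwise $N=|u|+|v|$ tends to infinity along points $x_k$ of this set. Let
$x_k^*$ maximize $(\epsilon/2-|x-x_k|)N(x)$ on $|x-x_k|\le\epsilon/2$, and put
$\varepsilon_k=1/N(x_k^*)$. The functions
$\varepsilon_k(u,v)(x_k^*+\varepsilon_kx)$ are holomorphic and bounded by $2$
on discs whose radii tend to infinity. A subsequence converges to constants
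$(u_*,v_*)\ne(0,0)$. Use (\ref{AKNS}) to write $\Phi$, $\Phi_\tau$ and
$\Phi_{\tau\tau}$ as polynomials in $u,v$ and their $x$-derivatives. In the
limit only the terms of highest degree without derivatives survive:
\[
b_+u_*^2+b_0u_*v_*+b_-v_*^2=0,\qquad u_*v_*(b_+u_*^2\mp b_-v_*^2)=0 .
\]
Since $b_\pm\neq0$, this forces $u_*=v_*=0$.
\end{proof}

There is thus at least one pole, since otherwise $u$ would be constant in $x$.

\begin{lemma}\label{Lf}
At every pole $m\ne0$. Poles with the same residue have the same $\theta$ and
at most two different Laurent series, which are distinguished by $y$.
\end{lemma}

\begin{proof}
If $m=0$, then $|\alpha|=1$. So $p$ is imaginary by its definition and real by
(\ref{Quartic}), against Lemma~\ref{Lp}. Hence $\theta=-d/m$.

Call \emph{known} the germs built from $\alpha^{\pm1}$, $1/p$, $1/m$ and the
coefficients of $\Phi$ by ring operations and differentiation. Thus
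$\theta,X_1,X_2,Y_3$ are known. Write $f\approx g$ if $f-g$ is affine in $y$
with known coefficients. The order $\chi^2$ of $\Phi$ gives $5pX_3\approx0$.
Next, (\ref{XY}) gives $Y_4\approx0$ and $6X_4\approx y_\tau$, while the order
$\chi^3$ of $\Phi$ gives $6pX_4\approx0$. So $y_\tau\approx0$. Consequently
$\approx$ is preserved by differentiation, and every Laurent coefficient is a
polynomial in $y$ with known coefficients. At the next order, (\ref{XY}) gives
$Y_5\approx0$ and $14X_5\approx-2y^2$, and $\Phi$ gives
$7pX_5+\ell y^2\approx0$. Therefore
\[
(\ell-p)y^2\approx0 .
\]
With the last equation (\ref{Orders}), this leaves at most two values of $y$,
unless $\ell=p$ and $m=-2q$. In that case
$b_+\alpha^2+b_-\alpha^{-2}=p$ and $b_+\alpha^2-b_-\alpha^{-2}=-q$. Hence
$4b_+b_-=p^2-q^2=4a_+a_-$, that is $|b_+|^2=-|a_+|^2$, which is impossible.
\end{proof}

By (\ref{Quartic}) there are at most four residues, hence finitely many
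Laurent series. Two poles with the same series differ by a period of $(u,v)$.
So the poles form a finite number $N$ of classes modulo the group of periods,
and this group is invariant under conjugation. By Lemma~\ref{Lb}, $u$ and $v$
are of one of three types:
\begin{itemize}
\item elliptic;
\item rational in $W=e^{2\kappa x}$, with $\kappa$ real or imaginary, and with
finite limits $u_-,v_-$ at $W=0$ and $u_+,v_+$ at $W=\infty$;
\item rational in $x$, with finite limits $u_\infty,v_\infty$.
\end{itemize}

\begin{lemma}\label{Ls}
The sums of $\alpha$ and of $1/\alpha$ over the $N$ poles vanish.
\end{lemma}

\begin{proof}
By conjugation it suffices to treat $U=\sum\alpha$, and the elliptic case is
classical. In the other cases we use the linear system
\[
\psi_1'=\lambda\psi_1+u\psi_2,\qquad \psi_2'=v\psi_1-\lambda\psi_2 .
\]
Near a pole, $y_\pm=\psi_1\pm\alpha\psi_2$ obey
$y_\pm'=\pm Xy_\pm+(\lambda\mp Y)y_\mp$. The exponents are $\pm1$, and no
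logarithm occurs because $X_0=Y_1=0$. So all solutions are meromorphic in
$\mathbb C$, with at most simple poles. Note also that $w=\chi^{-2}+O(1)$.

\emph{Rational case.} Here $u=u_\infty+U/x+\cdots$ and
$w=-|u_\infty|^2+N/x^2+\cdots$. If $u_\infty=0$, then $N=-|U|^2$, which is
absurd. Since $w$ has no term in $1/x$, the ratio $U/u_\infty$ is imaginary.
Now
\[
\psi_1''-(u_x/u)\psi_1'=(\lambda^2+w-\lambda u_x/u)\psi_1 .
\]
For $\lambda=|u_\infty|$ the point at infinity is regular singular, with
exponents given by $\nu(\nu-1)=N+\lambda U/u_\infty$. They must be integers,
so $U/u_\infty$ is real. Hence $U=0$.

\emph{Trigonometric case.} Here $u_+-u_-=2\kappa U$ and
$w=-\rho^2+\sum_j\kappa^2/\sinh^2\kappa(x-\xi_j)$, with $u_\pm v_\pm=-\rho^2$.
If $\kappa$ is real, then $|u_+|=|u_-|=\rho$, and we may assume $\rho>0$. If
$\kappa$ is imaginary, then $\rho^2>0$ is the mean value of $|A|^2$, and
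$\rho^2=u_-\bar u_+$ shows that $u_+/u_->0$.

Put $\lambda=(z+\rho^2/z)/2$ and $\mu=(z-\rho^2/z)/2$. Let
$\left(\begin{smallmatrix}\lambda&u\\v&-\lambda\end{smallmatrix}\right)=\sum Q_kW^k$.
The Frobenius solution $\psi=e^{\mu x}\phi$, $\phi=\sum\phi_kW^k$, is given by
\[
\phi_0=(1,v_-/z)^T,\qquad
\phi_k=\frac{\mu+2k\kappa+Q_0}{4k\kappa(\mu+k\kappa)}\sum_{j\ge1}Q_j\phi_{k-j}.
\]
By induction, $\phi_k\to0$ as $z\to\infty$ for $k\ge1$. For generic $z$,
$\phi$ is single-valued in $W$. So it is a Frobenius solution at $W=\infty$ as
well, with a limit $\mathcal T(z)(1,v_+/z)^T$. Thus
$\phi\prod_j(1-We^{-2\kappa\xi_j})$ is a polynomial in $W$ of degree at most
$N$, determined by $\phi_0,\dots,\phi_N$. It follows that $\mathcal T$ is
rational, that $\mathcal T(\infty)=1$, and that its poles $b\neq0$ satisfy
$\mu(b)=-k\kappa$ with an integer $k\ge1$. The Wronskian of the solutions for
$z$ and $\rho^2/z$ is constant, whence
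$\mathcal T(z)\mathcal T(\rho^2/z)=u_+/u_-$. Therefore
\[
\mathcal T(z)=\prod_b\frac{z-\rho^2/b}{z-b},\qquad
\frac{u_+}{u_-}=\mathcal T(0)=\prod_b\frac{\rho^2}{b^2}.
\]
If $\kappa$ is real, each $b$ is real. Then $u_+/u_->0$, so $u_+=u_-$.

If $\kappa$ is imaginary, $\lambda(b)^2=\rho^2+k^2\kappa^2$ is real, and we
claim that it is not negative. The leading coefficient of $\psi$ at $z=b$ is a
nonzero solution. It is $O(W^{-k/2})$ at $W=\infty$. At $W=0$ it lacks the
exponent $-k/2$, so it is $O(W^{k/2})$. For imaginary $\lambda$, the vector
$(-\overline{\psi_2(\bar x)},\overline{\psi_1(\bar x)})$ would be a second
solution decaying at both ends. Their Wronskian would vanish, although it
equals $|\psi_1|^2+|\psi_2|^2$ on the real axis. So $\lambda(b)$ is real and
$|b|=\rho$. Then $|u_+/u_-|=1$, and again $u_+=u_-$.
\end{proof}

We can now count. Let $N_\alpha\le2$ be the number of poles with residue
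$\alpha$. On the torus or the sphere, the function $K$ attached to $\alpha$
has at least $2N_\alpha$ zeros and at most $N-N_\alpha$ poles. So
$3N_\alpha\le N$. Since $N_\alpha=N_{-1/\bar\alpha}$, all four roots
$\alpha_1,\dots,\alpha_4$ of (\ref{Quartic}) are distinct and occur. Their sum
is $a_+/b_+$, which is nonzero by Lemma~\ref{Lp}. So Lemma~\ref{Ls} excludes
equal multiplicities, and only $(N_{\alpha_j})=(2,2,1,1)$ remains.

In this case Lemma~\ref{Ls} gives
$\alpha_3+\alpha_4=-2(\alpha_1+\alpha_2)\ne0$ and
$\alpha_1\alpha_2=\alpha_3\alpha_4=:\varpi$. Thus $b_-=\varpi^2b_+$. The
function $K$ attached to $\alpha_1$ has exactly two double zeros and four
simple poles. Where $K$ has order $\nu$, the form $K_\tau\,dx/K$ has the
residue $2\nu\theta$. Now $K_\tau$ is a differential polynomial in $u,v$. By
Lemma~\ref{Ls}, the ratio $K_\tau/K$ has the same value at $W=0$ and
$W=\infty$ in the trigonometric case, and is a constant plus $O(x^{-2})$ in
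the rational case. The residue theorem gives
$4\theta_1=2\theta_2+\theta_3+\theta_4$, and similarly with $1$ and $2$
exchanged. So
\[
\theta_1=\theta_2,\qquad\theta_3+\theta_4=2\theta_1 .
\]
With $\theta=-d/m$, the first equality means $c_-=-\varpi c_+$. Then
\[
\theta_1=-\frac{c_+}{2b_+(\alpha_1+\alpha_2)},\qquad
\theta_3=\theta_4=-\frac{c_+}{2b_+(\alpha_3+\alpha_4)}=-\frac{\theta_1}2,
\]
and the second equality forces all $\theta_j$ to vanish. Consequently
$(u_xv-uv_x)/2=XY_x-YX_x$ has no pole and is constant. Its value at a pole is
$3y$. The two poles with residue $\alpha_1$ thus have the same Laurent series,
which is a contradiction.

\subsection{Nongeneric constraints $b_+=0$ with poles}

This case is impossible too. By Lemma~\ref{Lp} and (\ref{Quartic}) we may take
$p=b_0=1$. The residues $\alpha$ and $\beta=-1/\bar\alpha$ both occur, and
$\beta\ne-\alpha$ because $p$ is odd in $\alpha$. Since $m=p+\ell=0$,
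equations (\ref{Orders}) give $c_\pm=0$, and $\Omega=2c_0$ for both residues.
Hence
\[
c=\frac\alpha\beta+\frac\beta\alpha=-|\alpha|^2-|\alpha|^{-2}<-2
\]
is constant. Put $k=c+2$, $\sigma=(\alpha/\beta-\beta/\alpha)\tau$, and
\[
u=\alpha F+\beta G,\qquad v=F/\alpha+G/\beta,\qquad G(x)=\overline{F(\bar x)}.
\]
The constraint and its $x$-derivative read
\begin{gather}
F_x+G_x+F^2+cFG+G^2+c_0=0,\label{S0}\\
F_{xx}+(2F+cG)F_x=kL,\qquad G_{xx}+(2G+cF)G_x=-kL,\label{S1}
\end{gather}
which defines $L$. System (\ref{AKNS}) becomes
\begin{equation}
F_\sigma=L-GF_x,\qquad G_\sigma=L+FG_x .
\label{S2}
\end{equation}
The $\sigma$-derivative of (\ref{S0}) reduces to $2L_x+c_{0,\sigma}=0$, so $L$
is affine in $x$. The operator $\mathcal D=\partial_\sigma+G\partial_x$
satisfies
\begin{gather*}
\mathcal DF=L,\qquad \mathcal DG=L+(F+G)G_x,\qquad \mathcal DF_x=L_x-F_xG_x,\\
\mathcal DF_{xx}=-F_xG_{xx}-2G_xF_{xx}.
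\end{gather*}
Apply it to the first equation (\ref{S1}). With $\Pi=F_xG_x$ and $Z=F-G$, the
result is
\begin{equation}
2(c+1)(F+G)\Pi+2kLZ_x+2L_xZ=kL_\sigma .
\label{S3}
\end{equation}
If $L\equiv0$, then $(F+G)F_xG_x=0$, although each factor has a pole. So we
may fix $t$ such that $L$ is a nonzero polynomial in $x$. By (\ref{S1}),
$\Pi_x=-k(F+G)\Pi-kLZ_x$. Hence (\ref{S3}) integrates to
\begin{equation}
(c+1)F_xG_x=kL(F-G)-\Lambda,\qquad \Lambda\in\mathbb C[x].
\label{S4}
\end{equation}
Insert (\ref{S4}) into (\ref{S3}) and use (\ref{S0}). This gives
\begin{equation}
F_x=-F(F+cG/2)+\cdots,\qquad G_x=-G(G+cF/2)+\cdots,
\label{S5}
\end{equation}
where the dots are affine in $F,G$ with coefficients in $\mathbb C(x)$.

If $F$ and $G$ were rational, (\ref{S0}) would make $|A|^2=-w$, hence $F$ and
$G$, bounded at infinity. Then (\ref{S1}) would give $L=0$. So both are
transcendental over $\mathbb C(x)$. Substituting (\ref{S5}) in (\ref{S1}) and
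in (\ref{S4}) yields two polynomial relations over $\mathbb C(x)$. Their
leading forms are nonzero multiples of
\[
FG(F-G)\qquad\hbox{and}\qquad FG(F+cG/2)(G+cF/2).
\]
The irreducible relation between $F$ and $G$ divides both, so its leading form
is $FG$. It reads $fg=r_3\ne0$, where $f=F-r_1$, $g=G-r_2$ and
$r_j\in\mathbb C(x)$. Differentiating it with (\ref{S5}) and comparing powers
of $f$, we get
\[
F_x=-f^2+e_1f+r_3+r_1',\qquad G_x=-g^2+e_2g+r_3+r_2',\qquad e_j\in\mathbb C(x).
\]
The terms in $f^2$ and $g^2$ of (\ref{S4}) give $r_1'=r_2'=-r_3$. Its terms in
$f$ and $g$ then give $e_1+e_2=0$. On the other hand, (\ref{S0}) gives
$e_1+e_2=-k(r_1+r_2)$. So $r_1+r_2=0$ and $r_3=0$, a contradiction.

\subsection{Nongeneric constraints $b_+=0$ without poles}

We are left with $b_+=0$ and $u,v$ entire for every ordinary $t$. If
$a_+=c_+=0$, then $\Phi=0$ already says that $w_x=0$. Assume otherwise, and
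fix an ordinary $t$ for which $w$ is not constant.

Let $T(r)$ be the Nevanlinna characteristic of $u$, which is also that of $v$,
and let $S$ denote a suitable fixed power of $rT(r)$. There are arbitrarily
large circles $|x|=r$ on which $u^{(j)}/u$ and $v^{(j)}/v$ are $O(S)$ for
$j\le9$. Indeed, Borel's lemma provides large $r_0$ with
$T(r_0+1/T(r_0))\le2T(r_0)$. One takes $r\in[r_0,r_0+1/(3T(r_0))]$ as far as
possible from the moduli of the zeros, and differentiates the Poisson--Jensen
formula \cite{Hayman}.

Let $\mathcal R$ be the ring generated by the quotients $u^{(j)}/u$,
$v^{(j)}/v$ and the functions of $t$. It is stable under $\partial_x$, and it
contains $\omega=w_x/w$, $w_\tau/w$ and $u_\tau/u+2w$. Also
$\partial_\tau\mathcal R\subset\mathcal R+w\mathcal R$. Hence
$u^{-1}\partial_\tau^ku$ and $v^{-1}\partial_\tau^kv$ are polynomials in $w$
over $\mathcal R$ with leading terms $(\mp2w)^k$, and $\partial_\tau^kw$ has
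degree at most $k$ for $k\ge1$. Put
\[
s_+=a_+u_x/u+c_+,\qquad s_-=a_-v_x/v+c_- .
\]
At the points of our circles where $|w|\ge1$, the equations
$\partial_\tau^k\Phi=0$ give
\[
(-1)^ku\,(s_++ka_+\omega)+v\,(s_-+ka_-\omega)
=O(S)\Big(1+\frac{|u|+|v|}{|w|}\Big),\qquad k=1,\dots,4 .
\]
The sequences $(-1)^k$, $k(-1)^k$, $1$, $k$ are independent. So $us_+$,
$ua_+\omega$, $vs_-$ and $va_-\omega$ each obey this bound. Dividing by
$\max(|u|,|v|)\ge|w|^{1/2}$, we obtain
\[
|\omega|=O(S)|w|^{-1/2}\quad\hbox{if }a_+\ne0,\qquad
|c_+|=O(S)|w|^{-1/2}\quad\hbox{if }a_+=0 .
\]
Evaluate this where $|w|$ is maximal on the circle. There $r|\omega|$ is
bounded below, because $\log\max|w|$ is increasing and convex in $\log r$. In
both cases $\max|w|=O(S^2)$, so $T(r,w)=O(\log S)$ along our radii.

The zeros of $u$ and $v$ are zeros of $w$, so $T(r,s_\pm)=O(\log S)$ as well.
The constraint reads
\[
s_+u^2+(b_0w+c_0)u+s_-w=0 .
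\]
If $s_+\equiv0$, then $u,v$ and $w$ are exponentials, and the bound on
$T(r,w)$ makes $w$ constant. So $s_+\not\equiv0$, and
$T(r)=O(\log(rT(r)))$ along our radii. Hence $u$ is a polynomial of some
degree $j\ge1$.

If this happened for uncountably many $t$, one degree $j$ would occur
uncountably often. Then $\partial_x^{j+1}u\equiv0$, which contradicts
(\ref{AKNS}) since $wu$ has degree $3j$. Therefore $w_x=0$ for uncountably
many $t$, and so identically. Theorem~\ref{T2} is proved.\hfill$\square$

\section{On the defocusing r\'egime}\label{Sdef}

For the defocusing equation
\begin{equation}
iA_t+A_{xx}-2|A|^2A=0
\label{dNLS}
\end{equation}
the statement of Theorem~\ref{T2} fails. Two degeneracies excluded above by
sign arguments now occur.

The first is $\ell=p$, $m=-2q$ in Lemma~\ref{Lf}. For real $\kappa\ne0$, let
\begin{equation}
A=e^{-2i\kappa^2t}B(x+\kappa t),\qquad B'=i\kappa B-\bar B^2 .
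\label{Hesse}
\end{equation}
Then $B''=-i\kappa B'-2\kappa^2B+2|B|^2B$, so $A$ solves (\ref{dNLS}). The
real part of the equation for $B$ is a constraint (\ref{C2}). The quantity
$3\kappa|B|^2+2\Im B^3$ is conserved, so small solutions are periodic and run
along ovals of cubics, not along lines.

The second is the value $c=-1$, for which (\ref{S3}) holds identically when
$L=0$.

\begin{proposition}
Let $k_1,k_2,k_3$ be distinct real numbers with zero sum, and put
\[
\varrho=\tfrac12\sum_j k_j^2,\qquad
f=\sum_je^{k_jx+\sqrt3k_j^2t},\qquad g=ff_{xx}-f_x^2 .
\]
Then
\begin{equation}
A=e^{-2i\varrho t}\Big(e^{i\pi/3}\frac{f_x}f+e^{-i\pi/3}\frac{g_x}g\Big)
\label{Res}
\end{equation}
is a bounded solution of (\ref{dNLS}). It obeys
$2\Re(e^{2i\varrho t}A_x)+|A|^2=\varrho$, and it obeys (\ref{C1}) for at most
one value of $t$.
\end{proposition}

\begin{proof}
One has $g=\sum(k_i-k_j)^2e^{-k_lx+\sqrt3(2\varrho-k_l^2)t}$, summed over the
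cyclic permutations $(i,j,l)$ of $(1,2,3)$. Likewise $gg_{xx}-g_x^2=C(t)f$
with $C>0$. So $F=f_x/f$ and $G=g_x/g$ are bounded, with $F_x=g/f^2$ and
$G_x=Cf/g^2$. Hence
\[
F_{xx}=(G-2F)F_x,\qquad G_{xx}=(F-2G)G_x .
\]
It follows that $F_x+G_x+F^2-FG+G^2$ does not depend on $x$. Its limit at
$+\infty$ is $\varrho$, which is the stated constraint. The heat equations
obeyed by $f$ and $g$ give $F_t=\sqrt3GF_x$ and $G_t=-\sqrt3FG_x$. Substitute
$|A|^2=\varrho-F_x-G_x$ in (\ref{dNLS}). The terms in $FF_x$ and $GG_x$
cancel. The coefficient of $GF_x$ is
$(1+i\sqrt3)e^{i\pi/3}+2e^{-i\pi/3}=0$, and that of $FG_x$ is its conjugate.
Finally, (\ref{C1}) requires $g/f$ to be independent of $x$. This needs one
$k_j$ to vanish, and it then fixes $t$.
\end{proof}

The wave (\ref{Hesse}) is a particular traveling wave, and (\ref{Res}) has the
form of a dark three-soliton \cite{ZS} with resonant wave numbers. Their
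interest here is that (\ref{C2}) produces them while (\ref{C1}) does not.
Table~\ref{Tab} collects the results.

\begin{table}[ht]
\caption{Solutions of the constraint (\ref{C2}). The list is complete in the
focusing r\'egime only.}\label{Tab}
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
r\'egime & solution & curve $x\mapsto A$ & reference\\ \hline\hline
focusing & all solutions of (\ref{C1}) & line & \cite{AEK,Conte}\\ \hline
focusing & plane wave & circle & (\ref{Unif})\\ \hline
focusing & chirped wave & circle & (\ref{Unif})\\ \hline\hline
defocusing & all solutions of (\ref{C1}) & line & \cite{AEK,Conte}\\ \hline
defocusing & periodic traveling wave & cubic & (\ref{Hesse})\\ \hline
defocusing & resonant dark solitons & not a line & (\ref{Res})\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusion and discussion}

The separation of $x$ and $t$ in the three-parameter breather is the first
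case of formula (\ref{Main}), which holds for any odd number of parameters and
contains, at each order, solutions elliptic in $x$.

The constraint of degree two does not lead to new breathers. In the focusing
r\'egime, the solutions of the linear constraint and the two waves
(\ref{Unif}) exhaust an Ansatz with seven free functions of $t$ instead of
two. Degree three is the first at which this can change, and it already
contains the differential equation of every traveling wave.

We have not classified the solutions of (\ref{C2}) in the defocusing r\'egime,
where Lemmas \ref{Lp}, \ref{Lf} and \ref{Ls} no longer apply.
Section~\ref{Sdef} shows that the list must be longer there, as expected in
\cite{Conte}.

\end{document}
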